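\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Dean-Kawasaki Dynamics:\\ Triviality from Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Konarovskyi, Lehmann and von Renesse that the Dean-Kawasaki martingale problem is solved only by empirical measures of independent particles. The main observation is that the second factorial moment of a solution follows the two-particle heat flow.
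\end{abstract}

\begin{center}
1. I{\footnotesize NTRODUCTION}
\end{center}

This note gives an elementary reason why the Dean-Kawasaki equation
\begin{equation}\label{DK}
\partial_t\mu=\frac{\alpha}{2}\Delta\mu+\nabla\cdot\big(\sqrt{\mu}\,\dot W\big)
\end{equation}
has so few solutions. Here $\alpha>0$, and $\dot W$ is an $\RR^d$-valued space-time white noise. The equation goes back to work of Dean \cite{Dean} and Kawasaki \cite{Kaw} on density fluctuations of Langevin particles. Formally, it perturbs the heat flow by a noise adapted to the geometry of optimal transport, cf.\ \cite{vRS}. Konarovskyi, Lehmann and von Renesse \cite{KLR} proved that a probability-valued solution exists only if $\alpha$ is an integer $n$, and that it is then the empirical measure of $n$ independent Brownian particles.

Their proof has two parts. A Laplace duality with a viscous Hamilton-Jacobi equation yields the generating function of $\alpha\mu_t(A)$. An induction over all Taylor coefficients of this function then shows that $\alpha\mu_t(A)$ is an integer. The extensions to smooth interactions \cite{KLR2}, infinite mass \cite{KM} and degenerate diffusions \cite{MRZ} build on this method. The case $\alpha=0$ was settled by a different argument in \cite{DSK}, and in \cite{BDP} uniqueness for a related model was derived from moments instead of duality.

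\smallskip
Our contribution is that non-existence can be read off from the second moment. Put $\nu=\alpha\mu$ and subtract from $\nu\otimes\nu$ a copy of $\nu$ placed on the diagonal. By the product rule, conditional expectations of this signed measure evolve by the two-particle heat flow. If the heat kernel has no atoms, they give no mass to the diagonal. On the diagonal, however, the signed measure equals $(\nu(\{x\})-1)\,\nu(dx)$. Path continuity removes the conditional expectation, and so
\[
\nu_t(\{x\})=1\qquad\text{for $\nu_t$-almost every }x.
\]
The same product rule gives uniqueness. No nonlinear PDE or generating function is needed, and the argument covers $\RR^d$ and all the manifolds considered in \cite{KLR}.

For abstract state spaces, \cite{KLR} relies on a non-degeneracy property that does not obviously exclude atoms in the heat kernel. To keep the full generality we treat that case too, by a short separate argument. Only there do we use the Laplace identity of \cite{KLR}. We rederive it, and replace the induction by a remark on periodicity.

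Several ingredients are borrowed. Detecting atoms on the diagonal of a second moment measure is classical for random measures \cite{DVJ} and for Fleming-Viot processes \cite[Ch.~10]{EK}. Existence is checked as in \cite{KLR}, and uniqueness by moments is a standard method, used for this type of equation in \cite{BDP}. The integrality test $\EE e^{2\pi iX}=1$ is applied to Dean's equation, by formal diagrammatic expansions, in \cite{BCZP}.

The proof also shows where \eqref{DK} differs from the Dawson-Watanabe equation, which is solvable for all finite initial measures. The cancellation in Theorem \ref{moments}(ii) below requires the covariance of the noise to be the carr\'e du champ of the drift operator, and this fails for branching noise.

\begin{center}
2. S{\footnotesize TATEMENT AND PROOF OF THE MAIN RESULT}
\end{center}

Let $E$ be a Polish space and $\mathcal M_1(E)$ the set of its Borel probability measures, with the weak topology. We write $\langle\mu,f\rangle=\int f\,d\mu$. Testing \eqref{DK} against a function $\phi$ suggests that $\langle\mu_t,\phi\rangle$ should have drift $\frac\alpha2\langle\mu_t,\Delta\phi\rangle\,dt$ and quadratic variation $\langle\mu_t,|\nabla\phi|^2\rangle\,dt$. As in \cite{KLR}, we take this as the definition and replace $\Delta$ by the diffusion operator $L$ of a Markov triple \cite{BGL} with a gradient bound.

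Since $\mu_0$ may be singular, this setting has to be understood pointwise, and we spell out what we use of it. There is a conservative diffusion on $E$, with continuous paths and generator $\frac12L$, whose transition function $P_t(x,dy)$ makes $(t,x)\mapsto P_tg(x)$ continuous for $g\in C_b(E)$. The domain $\cD(L)\subset C_b(E)$ is an algebra, stable under $P_t$ and under composition with smooth functions $\psi$. For $f,g\in\cD(L)$ we have $Lf\in C_b(E)$, $\partial_tP_tf=\frac12LP_tf=\frac12P_tLf$, and
\[
\Gamma(f,g):=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad L\psi(f)=\psi'(f)Lf+\psi''(f)\Gamma f,
\]
where $\Gamma f=\Gamma(f,f)\geq0$. Finally, there is a subalgebra $\cA\subset\cD(L)$ which contains the constants, is stable under smooth functions and generates the Borel $\sigma$-field, such that for some $\rho\in\RR$
\begin{equation}\label{grad}
\Gamma P_tf\le e^{-\rho t}P_t\Gamma f,\qquad f\in\cA .
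\end{equation}
Symmetry of $L$ will not be needed.

Some non-degeneracy must be added: for $L=0$, the constant process would be a solution for all $\alpha$ and $\mu_0$. Either of the following conditions suffices.
\begin{itemize}
\item[(A)] $P_t(x,\{y\})=0$ for all $t>0$ and $x,y\in E$.
\item[(B)] For each $t>0$, $E$ is a countable union of Borel sets $A$ with $\sup_xP_t(x,A)<1$.
\end{itemize}
Condition (A) holds whenever the heat kernel has a density with respect to a measure without atoms. In particular it holds on $\RR^d$ and on Riemannian manifolds, compact or not. The proof in \cite{KLR} uses that $\sup_xP_t(x,A)<1$ for every bounded $A$, which implies (B). So does the explicit assumption (L.4) of \cite{MRZ}.

\begin{definition}
Let $\alpha,T>0$ and $\mu_0\in\mathcal M_1(E)$. An almost surely continuous $\mathcal M_1(E)$-valued process $(\mu_t)_{t\le T}$, started at $\mu_0$ and adapted to a filtration $(\cF_t)$, solves $(\mathrm{MP})^\alpha_{\mu_0}$ if for every $\phi\in\cD(L)$
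\[
\langle\mu_t,\phi\rangle-\langle\mu_0,\phi\rangle-\frac\alpha2\int_0^t\langle\mu_r,L\phi\rangle\,dr
\]
is an $(\cF_t)$-martingale with quadratic variation $\int_0^t\langle\mu_r,\Gamma\phi\rangle\,dr$.
\end{definition}

\begin{thm}[Konarovskyi, Lehmann, von Renesse]\label{main}
Assume \textup{(A)} or \textup{(B)}. Then $(\mathrm{MP})^\alpha_{\mu_0}$ has a solution if and only if $\alpha=n\in\NN$ and $\mu_0=\frac1n\sum_{i=1}^n\delta_{x_i}$ for some $x_1,\dots,x_n\in E$. In that case every solution has the law of
\[
\mu_t=\frac1n\sum_{i=1}^n\delta_{X^i_{nt}},
\]
where $X^1,\dots,X^n$ are independent diffusions with generator $\frac12L$ and $X^i_0=x_i$.
\end{thm}

We work with $\nu_t=\alpha\mu_{t/\alpha}$, and rescale $T$ and the filtration accordingly. Then $\nu_t$ has total mass $\alpha$, and the martingale problem says that
\begin{equation}\label{MP}
\langle\nu_t,\phi\rangle-\frac12\int_0^t\langle\nu_r,L\phi\rangle\,dr
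\quad\text{is a martingale with bracket}\quad\int_0^t\langle\nu_r,\Gamma\phi\rangle\,dr .
\end{equation}

Existence is immediate. Each $\delta_{X^i_t}$ satisfies \eqref{MP}, the bracket being obtained by applying the generator to $\phi^2$. Independent martingales are orthogonal, so $\sum_i\delta_{X^i_t}$ satisfies \eqref{MP} as well.

From now on $\nu$ is an arbitrary solution. We need two routine tools. The first is the monotone class theorem. If a class of bounded functions is closed under bounded pointwise limits and contains a unital algebra generating the $\sigma$-field, then it contains all bounded measurable functions.

The second is It\^o's formula for time-dependent test functions. Call $(u_r)_{r\le t}\subset\cD(L)$ \emph{admissible} if $u,\partial_ru\in C_b([0,t]\times E)$ and $Lu$, $\Gamma u$ are bounded. By \eqref{grad}, $u_r=P_{t-r}f$ is admissible for $f\in\cA$. By the chain rule, so are sums, products and smooth functions of admissible families. Let $u^1,\dots,u^k$ be admissible, $Y_r=(\langle\nu_r,u^i_r\rangle)_{i\le k}$ and $F\in C^2(\RR^k)$, and let $Z$ be bounded and $\cF_s$-measurable. Then for $s<r<t$
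\begin{equation}\label{ito}
\begin{split}
\frac{d}{dr}\EE\big[ZF(Y_r)\big]=\EE\Big[Z\Big(&\sum_i\partial_iF(Y_r)\big\langle\nu_r,(\partial_r+\tfrac12L)u^i_r\big\rangle\\
&+\frac12\sum_{i,j}\partial_i\partial_jF(Y_r)\big\langle\nu_r,\Gamma(u^i_r,u^j_r)\big\rangle\Big)\Big].
\end{split}
\end{equation}
To see this, put $\Phi(a,b)=\EE[ZF(\langle\nu_a,u^1_b\rangle,\dots,\langle\nu_a,u^k_b\rangle)]$, cf.\ \cite[Sect.~4.4]{EK}. The derivative $\partial_b\Phi$ is jointly continuous and gives the terms with $\partial_ru^i$. For fixed $b$, the usual It\^o formula, \eqref{MP} and the continuity of $\nu$ show that $\partial_a\Phi$ exists and gives the other terms. Hence $\Phi$ is differentiable, and \eqref{ito} is the derivative of $\Phi(r,r)$. This derivative is bounded, so \eqref{ito} may be integrated over $[s,t]$.

We can now compute moments. Define a signed measure $\nu_t^{(2)}$ on $E\times E$ by
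\[
\langle\nu^{(2)}_t,H\rangle=\iint H(x,y)\,\nu_t(dx)\nu_t(dy)-\int H(x,x)\,\nu_t(dx).
\]

\begin{thm}\label{moments}
Let $0\le s\le t\le T$ and let $Z$ be bounded and $\cF_s$-measurable.
\begin{itemize}
\item[\textup{(i)}] For $f_1,\dots,f_k\in\cA$ and $u^i_r=P_{t-r}f_i$,
\begin{align*}
\EE\Big[Z\prod_i\langle\nu_t,f_i\rangle\Big]={}&\EE\Big[Z\prod_i\langle\nu_s,u^i_s\rangle\Big]\\
&+\sum_{i<j}\int_s^t\EE\Big[Z\big\langle\nu_r,\Gamma(u^i_r,u^j_r)\big\rangle\prod_{l\ne i,j}\langle\nu_r,u^l_r\rangle\Big]dr .
\end{align*}
\item[\textup{(ii)}] For every bounded Borel function $H$ on $E\times E$,
\[
\EE\big[Z\langle\nu^{(2)}_t,H\rangle\big]=\EE\big[Z\langle\nu^{(2)}_s,(P_{t-s}\otimes P_{t-s})H\rangle\big].
\]
\end{itemize}
\end{thm}

\begin{proof}
Since $(\partial_r+\frac12L)u^i=0$, part (i) is \eqref{ito} with $F(y)=y_1\cdots y_k$. The definition of $\Gamma$ gives $(\partial_r+\frac12L)(u^1u^2)=\Gamma(u^1,u^2)$, so \eqref{ito} with $F(y)=y$ yields
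\[
\EE\big[Z\langle\nu_t,f_1f_2\rangle\big]=\EE\big[Z\langle\nu_s,u^1_su^2_s\rangle\big]+\int_s^t\EE\big[Z\big\langle\nu_r,\Gamma(u^1_r,u^2_r)\big\rangle\big]dr .
\]
Subtract this from (i) with $k=2$. The integrals cancel, leaving (ii) for $H=f_1\otimes f_2$. Linearity and the monotone class theorem give the general case.
\end{proof}

Part (i) implies uniqueness in law, because its integrand has only $k-1$ factors of the form $\langle\nu_r,\cdot\rangle$. In detail, suppose that two solutions have the same joint law at times $0=t_0<\dots<t_m=s$, and let $Z$ be a bounded Borel function of the values at these times. By induction on $k$, the quantity $\EE[Z\prod_{i\le k}\langle\nu_t,f_i\rangle]$ is the same for both solutions, for all $t\ge s$ and all bounded Borel $f_i$. Indeed, (i) gives the induction step for $f_i\in\cA$, and the monotone class theorem extends it one factor at a time. These products span an algebra generating the Borel $\sigma$-field on the measures of mass $\alpha$. So the joint laws at times $t_0,\dots,t_m,t$ agree, and by induction on $m$ so do all finite-dimensional distributions.

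Non-existence comes from evaluating part (ii) on the diagonal.

\begin{lem}\label{atoms}
Assume \textup{(A)} or \textup{(B)}. For each $t\in(0,T]$, the measure $\nu_t$ is almost surely a finite sum of unit Dirac masses, not necessarily at distinct points.
\end{lem}

\begin{proof}[Proof under \textup{(A)}]
For a Borel set $A$, let $H$ be the indicator of $\{(x,x):x\in A\}$ and put
\[
D=\langle\nu_t^{(2)},H\rangle=\int_A\big(\nu_t(\{x\})-1\big)\,\nu_t(dx).
\]
For $s<t$, condition (A) gives
\[
(P_{t-s}\otimes P_{t-s})H(x,x')=\int_AP_{t-s}(x',\{y\})\,P_{t-s}(x,dy)=0\qquad\text{for all }x,x'.
\]
By Theorem \ref{moments}(ii), $\EE[D\ind_B]=0$ for all $B\in\bigcup_{s<t}\cF_s$. But $\nu_t=\lim_{s\uparrow t}\nu_s$, so up to a null set $D$ is measurable for the $\sigma$-field generated by this algebra. Hence $D=0$ almost surely.

Now let $A$ run through a countable algebra generating the Borel sets. Almost surely, the measures $\nu_t(\{x\})\,\nu_t(dx)$ and $\nu_t(dx)$ coincide. Thus $\nu_t$ is carried by points of mass exactly one.
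\end{proof}

The next argument is needed only if the heat kernel has atoms.

\begin{proof}[Proof under \textup{(B)}]
For $f\in\cA$, the family $w_r=\log P_{t-r}e^f$ is admissible, and the chain rule gives $(\partial_r+\frac12L)w=-\frac12\Gamma w$. So the right side of \eqref{ito} vanishes for $F=\exp$, and
\[
\EE e^{\langle\nu_t,f\rangle}=\exp\langle\nu_0,\log P_te^f\rangle .
\]
By the monotone class theorem this holds for all bounded Borel $f$. Suppose that $h:=P_t(\cdot,A)\le1-\delta$ with $\delta>0$. Taking $f=z\ind_A$, we get
\[
\EE e^{z\nu_t(A)}=\exp\big\langle\nu_0,\log(1-h+e^zh)\big\rangle,\qquad z\in\RR .
\]
The left side is an entire function of $z$. On the half-plane $\operatorname{Re}z<\log\delta$ we have $\operatorname{Re}(1-h+e^zh)\ge\delta-|e^z|>0$, so the right side is holomorphic there and has period $2\pi i$. By the identity theorem the left side has period $2\pi i$ everywhere. Thus $\EE e^{2\pi i\nu_t(A)}=1$, that is, $\nu_t(A)$ is almost surely an integer.

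By (B), every Borel set is a countable disjoint union of such sets $A$. So almost surely $\nu_t$ is integer-valued on a countable base of the topology. Shrinking neighbourhoods then shows that every point of its support has positive integer mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were shown above. Suppose that a solution exists, and fix a continuous path for which the conclusion of Lemma \ref{atoms} holds at all times $T/j$, $j\in\NN$. Its total mass $\alpha$ is then an integer $n$, and $\nu_{T/j}=\sum_{i=1}^n\delta_{x_i^j}$. These measures converge to $\nu_0$, so they are tight: there is a compact set $K$ with $\nu_{T/j}(E\setminus K)<1$ for all $j$. Then $K$ contains all the points $x_i^j$. Along a subsequence $x_i^j\to x_i$ for each $i$, and therefore $n\mu_0=\nu_0=\sum_{i=1}^n\delta_{x_i}$.
\end{proof}

\end{document}
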